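\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title{Stochastic flows for doubly nonlinear stochastic PDEs\\ of divergence type with nonlinear multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the equation
$dX-\Div\gamma(x,\nabla X)\,dt+\beta(X)\,dt\ni\sigma_0(x,X)\,dt+\sum_k\sigma_k(x,X)\,dW^k$
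generates a random dynamical system on bounded initial data. Here $\gamma$ is of $p$-Laplace type with $p\ge2$, $\beta$ is any maximal monotone graph defined on all of $\R$, and the $\sigma_k$ are smooth nonlinear functions of linear growth, compatible with the Dirichlet condition. Outside a single null set, solutions exist for all bounded data and all starting times. They preserve order and are Lipschitz in the $L^2$ norm of the datum, on bounded subsets of $L^\infty$. If $p>2$ there is a random attractor. The proof rests on a deterministic theory in which the noise enters only through its pointwise flow, which need only be continuous in time.
\end{abstract}

\section{Introduction}

Let $D\subseteq\R^d$ be a smooth bounded domain. This paper concerns the problem
\begin{gather}
\label{eq}
dX-\Div\gamma(x,\nabla X)\,dt+\beta(X)\,dt\ni\sigma_0(x,X)\,dt+\sum_{k\ge1}\sigma_k(x,X)\,dW^k\quad\text{in }D,\\
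\label{data}
X(0)=X_0\quad\text{in }D,\qquad X=0\quad\text{on }\partial D,
\end{gather}
where the $W^k$ are independent Brownian motions, $\beta$ is a maximal monotone graph, and the model for $\gamma$ is $|z|^{p-2}z$.

The variational method of Pardoux and Krylov--Rozovskii \cite{pardoux,KR} was extended by Scarpa \cite{scarpa} to equations of this type with no growth condition on $\beta$; see also \cite{MS,MSnote}. In \cite{scarpa}, smooth additive noise is treated one trajectory at a time. Multiplicative noise is reached by a fixed point in $L^2(\Omega)$, and the solution depends continuously on $X_0$ in mean square. Each initial datum thus comes with its own exceptional set.

We ask whether the equation is also well-posed trajectory by trajectory, for all data at once. This is the problem of the existence of a \emph{stochastic flow}, on which the theory of random dynamical systems and random attractors depends \cite{arnold,CF}. In finite dimensions it is solved by Kolmogorov's criterion. In infinite dimensions flows can fail to exist even for linear equations \cite{skorohod}, and their existence for SPDEs with nonlinear noise is a long-standing question \cite{flandoli,MZZ}. Let us recall what is known.

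If the noise is additive or linear, an affine change of unknown produces a random equation of monotone type. Random dynamical systems and attractors for degenerate equations are obtained in this way in \cite{GLR,gess}, for additive and real linear noise. For nonlinear noise one usually turns to the weaker notion of a mean random dynamical system \cite{wang}.

If the principal part is linear, nonlinear noise can be handled by rough path methods \cite{DF,HN}. There is also a local theory for nondegenerate quasilinear equations \cite{HoN}. The viscosity theory of Lions and Souganidis \cite{LS} allows nonlinear principal parts, under structure conditions that exclude the $p$-Laplacian for $p>2$.

Among degenerate equations, a pathwise theory is available for porous media with conservative noise \cite{FG}. Monotone equations with Young noise are studied in \cite{BW}, where uniqueness is obtained for additive and linear noise. We know of no construction of a flow for the $p$-Laplace equation, $p>2$, with a general nonlinear coefficient $\sigma(x,X)$, even for one Brownian motion and $\beta=0$.

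We construct such a flow for \eqref{eq}--\eqref{data}. We allow every $p\geq 2$, measurable dependence of $\gamma$ on $x$, any everywhere defined $\beta$, and infinitely many noises, with no smallness or commutativity condition. Three restrictions are added to the setting of \cite{scarpa}: $\gamma$ has the quantitative monotonicity of the $p$-Laplacian, the noise acts by smooth superposition operators that respect the boundary condition, and the data are bounded. We do not obtain a flow on all of $L^2(D)$.

The first step is the classical one of Doss and Sussmann \cite{doss,sussmann}, used also in \cite{LS,DF}: we remove the noise by composing with the inverse of its pointwise flow. This destroys monotonicity and creates a term of order $|\nabla X|^p$. For the difference $y=v_1-v_2$ of two transformed solutions, the $L^2$ estimate then contains an error $y^2(|\nabla v_1|^p+|\nabla v_2|^p)$, which Gronwall's lemma cannot handle. We estimate instead
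\[
\int_D\Big(1+\frac\kappa2\,(v_1^2+v_2^2)\Big)(v_1-v_2)^2 .
\]
The convexity of the weight produces a dissipative term of the same form as the error, with coefficient $\kappa$, while the new errors are of order $\kappa^2$. On short time intervals the transformation is close to the identity, so the original error is absorbed too. Convex weights and changes of unknown are familiar from uniqueness proofs for equations with quadratic gradient terms \cite{JK,BM,LS}. The point here is that this weight is compatible with the degeneracy of $\gamma$, needs no regularity beyond the energy space, and involves no time derivative of the transformation.

Section \ref{results} contains the assumptions and the four main theorems. Section \ref{dep} proves the weighted estimate, and Section \ref{exist} deduces existence for a fixed trajectory of the noise. In Section \ref{flow} we rule out blow-up for Brownian noise and construct the flow. Section \ref{attr} treats the attractor. The appendices contain a chain rule and an It\^o formula.

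\section{Setting and main results}\label{results}

Fix $p\ge2$ and put $q=p/(p-1)$, $H=L^2(D)$, $V=W^{1,p}_0(D)$ and $Q_T=(0,T)\times D$. The norms of $H$ and $L^\infty(D)$ are $\|\cdot\|$ and $\|\cdot\|_\infty$. We regard $L^\infty(D)$ as a Borel subset of $H$.

The map $\gamma:D\times\R^d\to\R^d$ is measurable in $x$ and $\gamma(x,0)=0$. For some $K\in(0,1]$ and $\mu\in[0,1]$, and all $x,z,z'$, we assume
\begin{align}
\label{g1}
(\gamma(x,z)-\gamma(x,z'))\cdot(z-z')&\ge K(\mu+|z|+|z'|)^{p-2}|z-z'|^2,\\
\label{g2}
|\gamma(x,z)-\gamma(x,z')|&\le K^{-1}(\mu+|z|+|z'|)^{p-2}|z-z'|.
\end{align}
We do not require $\gamma$ to be a gradient. Moreover,
\begin{equation}\label{beta}
\beta:\R\to2^\R\ \text{ is maximal monotone},\qquad D(\beta)=\R,\qquad 0\in\beta(0).
\end{equation}
In particular $\beta$ is bounded on bounded sets. Conditions \eqref{g1}--\eqref{beta} are in force throughout. Constants may depend on $D,p,K,\beta$ without mention. The constant implicit in $\lesssim$ depends only on $D,p,K$.

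Let $\G$ be the set of all $G\in C^3(\overline D\times\R)$ such that
\[
\partial_rG>0,\qquad G(x,\R)=\R\quad\text{for }x\in\overline D,\qquad G(x,0)=0\quad\text{for }x\in\partial D .
\]
We write $|G|_{j,R}$ for the norm in $C^j(\overline D\times[-R,R])$. With the seminorms $|\cdot|_{3,R}$ and the product $(G\circ G')(x,r)=G(x,G'(x,r))$, the set $\G$ is a separable metrizable topological group. Its identity is $\id(x,r)=r$. A \emph{driver} is a continuous path $\Theta:[0,\infty)\to\G$, and its increments are
\[
\Theta_{s,t}:=\Theta_s^{-1}\circ\Theta_t .
\]
One should think of $\Theta_t(x,\cdot)$ as the inverse of the flow generated at the point $x$ by the right-hand side of \eqref{eq}.

\begin{defn}\label{def}
A \emph{solution on $[a,b]$ with driver $\Theta$} is a function
\[
u\in C([a,b];H)\cap L^p(a,b;V)\cap L^\infty((a,b)\times D)
\]
such that, with $v:=\Theta_t(x,u)$, $A:=\partial_r\Theta_t(x,u)$, $\eta:=\gamma(x,\nabla u)$ and some measurable $\xi\in\beta(u)$,
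\begin{equation}\label{path}
\partial_tv-\Div(A\eta)+\eta\cdot\nabla A+A\xi=0\quad\text{in }\mathcal D'((a,b)\times D).
\end{equation}
A solution on $[a,b)$ is a solution on each compact subinterval.
\end{defn}

If $\Theta$ is $C^1$ in time, \eqref{path} is the equation $\partial_tu-\Div\eta+\xi=g(t,x,u)$, with $g=-\partial_t\Theta/\partial_r\Theta$, multiplied by $A$. The first two results are deterministic.

\begin{thm}\label{th1}
For every driver $\Theta$ and every $u_0\in L^\infty(D)$ there is a unique maximal solution $u$ with $u(0)=u_0$, defined on an interval $[0,T^*)$ with $T^*>0$. If $T^*<\infty$, then $u\notin L^\infty(Q_{T^*})$. If, for every $T$,
\begin{equation}\label{unif}
\lim_{h\searrow0}\ \sup\big\{|\Theta_{s,t}-\id|_{2,R}:\ R>0,\ s,t\in[0,T],\ |t-s|\le h\big\}=0,
\end{equation}
then $T^*=\infty$ and $\|u\|_{L^\infty(Q_T)}\le\|u_0\|_\infty+C$, where $C$ depends only on $T$ and on the rate in \eqref{unif}.
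\end{thm}

\begin{thm}\label{th2}
Let $R\ge1$, $T>0$, and let $\mathcal K\subset C([0,T];\G)$ be compact. There is a constant $C=C_{R,T,\mathcal K}$ with the following property. If $u_1,u_2$ are solutions on $[0,T]$ with drivers $\Theta^1,\Theta^2\in\mathcal K$ and $|u_i|\le R$, then $\|u_i\|_{L^p(0,T;V)}\le C$ and
\begin{multline}\label{stab}
\sup_{t\le T}\|(u_1-u_2)(t)\|^2+\int_{Q_T}|\nabla(u_1-u_2)|^p\\
\le C\Big(\|(u_1-u_2)(0)\|^2+\sup_{s,t\le T}|\Theta^1_{s,t}-\Theta^2_{s,t}|_{2,R}\Big).
\end{multline}
If $\Theta^1=\Theta^2$, then also
\begin{equation}\label{comp}
\sup_{t\le T}\|(u_1-u_2)^+(t)\|\le C\,\|(u_1-u_2)^+(0)\| .
\end{equation}
\end{thm}

\begin{rmk}
Let $\sigma\in C^3_b(\overline D\times\R)$ vanish on $\partial D\times\{0\}$, and let $e^{s\sigma}(x,\cdot)$ be the flow of $\dot r=\sigma(x,r)$. For any continuous real function $w$, the driver $\Theta_t=e^{-w(t)\sigma}$ satisfies \eqref{unif}. So the equation with right-hand side $\sigma(x,u)\circ dw$ is globally well-posed, and $u$ is continuous with respect to $w$ in the uniform norm. This covers fractional Brownian motion with any Hurst index, and gives convergence of Wong--Zakai approximations. Several signals that form a geometric rough path also define a driver, through the flows of \cite[Ch.~11]{FV}.
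\end{rmk}

We turn to Brownian noise. Let $(\Omega,\F,\mathbb P)$ be the canonical space of a sequence $(W^k)_{k\ge1}$ of independent two-sided Brownian motions. The shifts are $\theta_t\omega=\omega(t+\cdot)-\omega(t)$, and $(\F_t)_{t\ge0}$ is the usual augmentation of $\sigma(W^k_s:s\le t,\ k\geq1)$. For the coefficients $\sigma_k\in C^4(\overline D\times\R)$, $k\ge0$, we assume that for some $L>0$
\begin{gather}
\label{s1}
\sum_k|\sigma_k|_{4,R}^2<\infty\quad\text{for every }R,\qquad \sigma_k(x,0)=0\quad\text{for }x\in\partial D,\\
\label{s2}
\sum_k|\partial_r\sigma_k|^2\le L^2,\qquad\sum_k\big(|\sigma_k|^2+|\nabla_x\sigma_k|^2\big)\le L^2(1+r^2).
\end{gather}
An \emph{It\^o solution} is an adapted process $X$ with paths in $C([0,T];H)\cap L^p(0,T;V)\cap L^\infty(Q_T)$ for all $T$, such that for some predictable $\xi\in\beta(X)$
\begin{equation}\label{itosol}
X_t+\int_0^t\big(\xi-\Div\gamma(\cdot,\nabla X)\big)\,ds=X_0+\int_0^t\sigma_0(\cdot,X)\,ds+\sum_{k\ge1}\int_0^t\sigma_k(\cdot,X)\,dW^k
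\end{equation}
in $V^*$, for all $t$, almost surely. For given $X_0$ there is at most one, by monotonicity and the usual It\^o formula for $\|\cdot\|^2$ \cite{KR}. The main result is the following.

\begin{thm}\label{th3}
Assume \eqref{s1}--\eqref{s2}. There are a shift-invariant set $\Omega_0$ of probability one and a measurable map $\varphi:[0,\infty)\times\Omega_0\times L^\infty(D)\to L^\infty(D)$ with these properties.
\begin{itemize}
\item[(i)] For every $\F_0$-measurable $X_0$ with values in $L^\infty(D)$, the process $\varphi(t,\omega,X_0(\omega))$ is the It\^o solution of \eqref{eq}--\eqref{data}.
\item[(ii)] For all $\omega\in\Omega_0$, $u_0\in L^\infty(D)$ and $s,t\ge0$,
\[
\varphi(0,\omega,u_0)=u_0,\qquad\varphi(t+s,\omega,u_0)=\varphi\big(t,\theta_s\omega,\varphi(s,\omega,u_0)\big).
\]
The map $\varphi(\cdot,\omega,u_0)$ is continuous in $H$, and $\varphi(t,\omega,\cdot)$ preserves order.
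\item[(iii)] For all $\omega\in\Omega_0$ and $M,T>0$ there is $C=C_{\omega,M,T}$ such that, whenever $\|u_0\|_\infty,\|u_0'\|_\infty\le M$, the functions $u=\varphi(\cdot,\omega,u_0)$ and $u'=\varphi(\cdot,\omega,u_0')$ satisfy
\begin{gather*}
\|u\|_{L^\infty(Q_T)}+\|u\|_{L^p(0,T;V)}\le C,\\
\sup_{t\le T}\|u(t)-u'(t)\|^2+\int_{Q_T}|\nabla(u-u')|^p\le C\|u_0-u_0'\|^2 .
\end{gather*}
\end{itemize}
\end{thm}

\begin{thm}\label{th4}
Assume in addition that $p>2$, or that $rb\ge c|r|^{p_0}-C$ for all $r\in\R$ and $b\in\beta(r)$, with some $p_0>2$ and $c,C>0$. Then, on a shift-invariant set of probability one, there is a nonempty random set $\mathcal A(\omega)$, compact in $H$ and bounded in $L^\infty(D)$, such that $\varphi(t,\omega,\mathcal A(\omega))=\mathcal A(\theta_t\omega)$ for all $t\geq0$ and
\[
\lim_{t\to\infty}\ \sup_{u_0\in L^\infty(D)}\dist_H\big(\varphi(t,\theta_{-t}\omega,u_0),\mathcal A(\omega)\big)=0 .
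\]
\end{thm}

\begin{rmk}
Both theorems apply, for example, to
\[
dX=\Delta_pX\,dt+\sum_kg_k(x)f_k(X)\,dW^k,\qquad p>2,
\]
if $\sum_k\|g_k\|_{C^4}^2<\infty$, $f_k(0)=0$, and the $f_k'$ are bounded in $C^3_b(\R)$.
\end{rmk}

\section{Continuous dependence for deterministic drivers}\label{dep}

In this section we prove Theorem \ref{th2}.

\subsection{Change of driver}\label{change}

Let $u$ be a solution with driver $\Theta$, and let $G\in\G$. Apply the chain rule of Lemma \ref{chain} to \eqref{path}, with $F(x,v)=\psi(x)G(x,v)$ and $\psi\in C^\infty_c(D)$. Since $A\,\partial_rG(x,v)=\partial_r(G\circ\Theta_t)(x,u)$, we find that $u$ is also a solution with driver $G\circ\Theta$, with the same $\xi$. On an interval starting at $s$ we may therefore replace $\Theta$ by $\Theta_{s,\cdot}$, which starts at $\id$.

\subsection{Pointwise estimates}

Let $R\ge1$, and let $u_1,u_2$ be solutions on $[s,s']\subseteq[0,T]$ with $|u_i|\le R$. Suppose that on this interval their drivers satisfy
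\begin{equation}\label{small}
\Theta^i_s=\id,\qquad|\Theta^i_t-\id|_{3,R}\le\delta\le\tfrac12,\qquad|\Theta_t^1-\Theta_t^2|_{2,R}\le\eps\le1 .
\end{equation}
Let $v_i,A_i,\eta_i,\xi_i$ be as in Definition \ref{def}. Denote by $B_i,a_i,b_i$ the values of $\nabla_x\Theta^i_t$, $\partial_r^2\Theta^i_t$, $\nabla_x\partial_r\Theta^i_t$ at $(x,u_i)$. Then $\nabla v_i=A_i\nabla u_i+B_i$, and \eqref{path} reads
\[
\partial_tv_i=\Div\Gamma_i-h_i-A_i\xi_i,\qquad\Gamma_i:=A_i\eta_i,\qquad h_i:=\eta_i\cdot(a_i\nabla u_i+b_i).
\]
Put $y=v_1-v_2$ and $\lambda=\delta|y|+\eps$. By \eqref{small} we have $|v_i|\le2R$, $\frac12\le A_i\le\frac32$, $|B_i|+|a_i|+|b_i|\lesssim\delta$, and
\begin{gather}
\label{uy}
|u_1-u_2|\le2(|y|+\eps),\\
\label{coef}
|A_1-A_2|+|B_1-B_2|+|a_1-a_2|+|b_1-b_2|\lesssim\delta|u_1-u_2|+\eps\lesssim\lambda .
\end{gather}
We measure gradients by
\[
m=1+|\nabla u_1|+|\nabla u_2|,\quad N=m^p,\quad E=(\eta_1-\eta_2)\cdot\nabla(u_1-u_2),\quad Z=\sqrt{EN}.
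\]
By \eqref{g1}--\eqref{g2}, $E\ge K|\nabla(u_1-u_2)|^p$, $|\eta_i|\lesssim m^{p-1}$ and $\eta_i\cdot\nabla u_i\ge K|\nabla u_i|^p$. Young's inequality gives
\begin{equation}\label{one}
|\nabla v_i|\lesssim m,\qquad|h_i|\lesssim\delta N,\qquad\sum_i\Gamma_i\cdot\nabla v_i\ge cN-C .
\end{equation}
Here and in the next subsection, $c$ and $C$ without subscripts depend only on $D,p,K$. Only two derivatives of $\Theta^i_t-\id$ are needed for \eqref{one}. Taking $u_1=u_2$, we may apply it to a single solution.

The key property of $\gamma$ is
\begin{equation}\label{struct}
m\,|\eta_1-\eta_2|+(|\eta_1|+|\eta_2|)\,|\nabla(u_1-u_2)|\lesssim Z .
\end{equation}
To see this, let $m_\mu=\mu+|\nabla u_1|+|\nabla u_2|\le m$. By \eqref{g2}, $p\geq2$ and \eqref{g1}, the left-hand side is at most a constant times
\[
m\,m_\mu^{p-2}|\nabla(u_1-u_2)|\le m^{p/2}\big(m_\mu^{p-2}|\nabla(u_1-u_2)|^2\big)^{1/2}\lesssim Z .
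\]
Now put $\Gamma=\Gamma_1-\Gamma_2$ and write
\begin{align*}
\Gamma&=A_1(\eta_1-\eta_2)+(A_1-A_2)\eta_2,\\
\nabla y&=A_1\nabla(u_1-u_2)+(A_1-A_2)\nabla u_2+B_1-B_2,\\
h_1-h_2&=(\eta_1-\eta_2)\cdot(a_1\nabla u_1+b_1)+a_1\eta_2\cdot\nabla(u_1-u_2)\\
&\qquad+\eta_2\cdot\big((a_1-a_2)\nabla u_2+b_1-b_2\big).
\end{align*}
From \eqref{coef} and \eqref{struct} we obtain
\begin{align}
\label{two1}
\Gamma\cdot\nabla y&\ge\tfrac14E-C(\lambda Z+\lambda^2N),\\
\label{two2}
m|\Gamma|+(|\Gamma_1|+|\Gamma_2|)|\nabla y|&\lesssim Z+\lambda N,\\
\label{two3}
|h_1-h_2|&\lesssim\delta Z+\lambda N .
\end{align}

\subsection{The weighted estimate}

For $0<\kappa\le1/(4R^2)$ define
\[
\rho=1+\frac\kappa2(v_1^2+v_2^2)\in[1,2],\qquad F(v_1,v_2)=\frac12\rho\,y^2 .
\]
The partial derivatives of $F$ are $F_1=\rho y+\frac\kappa2v_1y^2$ and $F_2=-\rho y+\frac\kappa2v_2y^2$.

\begin{lem}\label{key}
There are $c_1,c_2>0$, depending only on $D,p,K$, such that if $\kappa=c_1R^{-2}$ and $\delta\le c_2R^{-2}$, then almost everywhere
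\begin{equation}\label{keyineq}
\sum_i\big(\Gamma_i\cdot\nabla F_i+h_iF_i+A_i\xi_iF_i\big)\ge\frac18E-C_R\,(y^2+\eps N).
\end{equation}
\end{lem}

\begin{proof}
Since $\nabla\rho=\kappa\sum_iv_i\nabla v_i$, we have
\begin{align*}
P:=\sum_i(\Gamma_i\cdot\nabla F_i+h_iF_i)
&=\rho\,\Gamma\cdot\nabla y+\frac\kappa2y^2\sum_i\Gamma_i\cdot\nabla v_i\\
&\quad+\kappa y\sum_iv_i\,(\Gamma\cdot\nabla v_i+\Gamma_i\cdot\nabla y)\\
&\quad+\rho y(h_1-h_2)+\frac\kappa2y^2\sum_iv_ih_i .
\end{align*}
We estimate the five terms by \eqref{two1}, \eqref{one}, \eqref{two2}, \eqref{two3} and \eqref{one}, in this order. As $\kappa R\le1$, this yields
\[
P\ge\frac14E+c\kappa y^2N-Cy^2-C\big(\lambda+\kappa R|y|+\delta|y|\big)Z-C\big(\lambda^2+\lambda|y|+\delta y^2\big)N .
\]
By Young's inequality, the term containing $Z=\sqrt{EN}$ is at most
\[
\tfrac18E+C(\lambda^2+\kappa^2R^2y^2+\delta^2y^2)N
\]
in absolute value. Since $|y|\le4R$ and $\eps\le1$, we also have $\lambda^2+\lambda|y|\lesssim\delta y^2+R\eps$. Hence
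\[
P\ge\frac18E+\big(c\kappa-C\kappa^2R^2-C\delta\big)y^2N-Cy^2-CR\eps N .
\]
The coefficient of $y^2N$ is nonnegative if we choose first $c_1$ and then $c_2$ small enough.

It remains to consider
\[
\sum_iA_i\xi_iF_i=\rho A_1y(\xi_1-\xi_2)+\rho y(A_1-A_2)\xi_2+\frac\kappa2y^2\sum_iA_i\xi_iv_i,
\]
where $|\xi_i|\le C_R$. If $|y|>\eps$, then $y$ and $u_1-u_2$ have the same strict sign, so the first term is nonnegative by the monotonicity of $\beta$. Otherwise it is at least $-C_R\eps$. The other two terms are at least $-C_R(y^2+\eps)$ by \eqref{coef}. Since $N\ge1$, \eqref{keyineq} follows.
\end{proof}

\subsection{Conclusion of the proof}

Fix $\delta=c_2R^{-2}$. After decreasing $c_2$, \eqref{one} for the single solution $u_i$ gives
\[
\Gamma_i\cdot\nabla v_i+h_iv_i\ge c|\nabla u_i|^p-C .
\]
Lemma \ref{chain} for the function $v_i^2/2$ therefore shows that
\begin{equation}\label{energy}
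\int_s^{s'}\!\!\int_DN\le C_{R,T}.
\end{equation}
Next apply Lemma \ref{chain} to $F$. We use \eqref{keyineq}, \eqref{energy}, the bounds $y^2/2\le F\le y^2$, and Gronwall's lemma. Since $y(s)=(u_1-u_2)(s)$, the result, together with \eqref{uy}, is
\begin{equation}\label{step}
\sup_{t\in[s,s']}\|(u_1-u_2)(t)\|^2+\int_s^{s'}\!\!\int_D|\nabla(u_1-u_2)|^p\le C_{R,T}\big(\|(u_1-u_2)(s)\|^2+\eps\big).
\end{equation}

If the drivers coincide, take $\eps=0$ and use $\frac12\rho(y^+)^2$ in place of $F$. Its partial derivatives $F_i1_{\{y>0\}}$ are locally Lipschitz functions of $(v_1,v_2)$, with spatial gradients $1_{\{y>0\}}\nabla F_i$. So we may use \eqref{keyineq} multiplied by $1_{\{y>0\}}$. Since $(u_1-u_2)^+\le2y^+$, we get
\begin{equation}\label{step+}
\sup_{t\in[s,s']}\|(u_1-u_2)^+(t)\|\le C_{R,T}\|(u_1-u_2)^+(s)\| .
\end{equation}

Finally, let $\mathcal K$ be as in Theorem \ref{th2}. The map $(\Theta,s,t)\mapsto\Theta_{s,t}$ is continuous on the compact set $\mathcal K\times[0,T]^2$ and equals $\id$ when $s=t$. Hence there is $n\in\mathbb N$ such that $|\Theta_{s,t}-\id|_{3,R}\le\delta$ for all $\Theta\in\mathcal K$ and $|t-s|\le T/n$. Divide $[0,T]$ into $n$ equal intervals and change the drivers on each of them as in Section \ref{change}. Then \eqref{small} holds with
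\[
\eps=1\wedge\sup_{s,t\le T}|\Theta^1_{s,t}-\Theta^2_{s,t}|_{2,R}.
\]
Applying \eqref{energy}--\eqref{step+} $n$ times proves Theorem \ref{th2}. \qed

\medskip
We record a consequence. For $R\ge1$, let $\mathcal S_{R,T}$ be the set of pairs $(u_0,\Theta)\in H\times C([0,T];\G)$ for which there is a solution on $[0,T]$ with $u(0)=u_0$ and $|u|\le R$. By \eqref{stab} this solution is unique.

\begin{lem}\label{closed}
The set $\mathcal S_{R,T}$ is closed, and the solution map is continuous from $\mathcal S_{R,T}$ to $C([0,T];H)\cap L^p(0,T;V)$.
\end{lem}

\begin{proof}
Let $(u_0^n,\Theta^n)\in\mathcal S_{R,T}$ converge to $(u_0,\Theta)$. By \eqref{stab} with $\mathcal K=\{\Theta^n\}_n\cup\{\Theta\}$, the solutions $u^n$ converge to some $u$ in $C([0,T];H)\cap L^p(0,T;V)$, and $|u|\le R$. Consequently $v^n\to v$ and $A^n\to A$ boundedly and in measure, $\nabla A^n\to\nabla A$ in $L^p$, and $\eta^n\to\eta$ in $L^q$. The $\xi^n$ are uniformly bounded. A subsequence converges weakly in $L^2(Q_T)$ to some $\xi$, and $\xi\in\beta(u)$ by the strong-weak closedness of maximal monotone operators. Every term of \eqref{path} thus passes to the limit.
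\end{proof}

\section{Existence for deterministic drivers}\label{exist}

In this section we prove Theorem \ref{th1}. With $\nu=1+2/d$, we use the parabolic Sobolev inequality
\begin{equation}\label{sob}
\int_J\int_D|f|^{2\nu}\le C_T\Big(\sup_{t\in J}\|f(t)\|^2+\int_J\|\nabla f\|^2\Big)^\nu,
\end{equation}
valid on intervals $J$ of length at most $T$.

\subsection{A priori estimates}

\begin{lem}\label{sup}
There are $\delta_0,t_0\in(0,\frac12]$, depending only on $D,p,K$, with the following property. Let $u$ be a solution on $[0,t_1]$, $t_1\le t_0$, with $\|u(0)\|_\infty\le M$ and $|u|\le M+3$. If $\Theta_0=\id$ and $|\Theta_t-\id|_{2,M+3}\le\delta_0$ on $[0,t_1]$, then $|u|\le M+2$.
\end{lem}

\begin{proof}
Let $k\ge M+1$, and let $\alpha(k)$ be the measure of $\{v>k\}\subseteq Q_{t_1}$. Since $|v-u|\le\frac12$, on this set we have $u>0$, $\xi\ge0$ and $v-k\le3$. If $\delta_0$ is small, \eqref{one} and $p\geq 2$ give there
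\[
A\eta\cdot\nabla v+(v-k)\,\eta\cdot\nabla A\ge c|\nabla v|^2-C .
\]
Lemma \ref{chain} for $\frac12((v-k)^+)^2$ now yields
\[
\sup_{t\le t_1}\|(v-k)^+\|^2+\int_0^{t_1}\|\nabla(v-k)^+\|^2\lesssim\alpha(k).
\]
By \eqref{sob}, $(l-k)^{2\nu}\alpha(l)\lesssim\alpha(k)^\nu$ for $l>k\ge M+1$. Stampacchia's lemma \cite[Lemma II.B.1]{KS} shows that $\alpha$ vanishes at $M+1+C\alpha(M+1)^{1/(d+2)}$. As $\alpha\le t_0|D|$, a small $t_0$ gives $v\le M+\frac32$, hence $u\le M+2$. The lower bound is symmetric.
\end{proof}

\subsection{The approximated problem}

By Section \ref{change} we may assume $\Theta_0=\id$. Let $M\geq\|u_0\|_\infty$ and choose $t_1\in(0,t_0]$ such that
\begin{equation}\label{t1}
|\Theta_t-\id|_{2,M+3}\le\delta_0\quad\text{for }t\le t_1 .
\end{equation}
The averages $\Theta^n_t=n\int_{t-1/n}^t\Theta_{s\vee0}\,ds$ are drivers of class $C^1$ in time. They start at $\id$, satisfy \eqref{t1}, and converge to $\Theta$ in $C([0,t_1];\G)$.

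Let $g_n(t,x,r)$ be the function $-\partial_t\Theta^n/\partial_r\Theta^n$ with $r$ truncated at $\pm(M+3)$. It is bounded, and Lipschitz in $r$. Let $\tilde\beta$ be a bounded maximal monotone graph that agrees with $\beta$ on $[-M-3,M+3]$. By the classical theory of monotone parabolic equations (Lions' theorem and Yosida approximation of $\tilde\beta$; see \cite[Ch.~4]{barbu}), the problem
\[
\partial_tu^n-\Div\gamma(x,\nabla u^n)+\tilde\beta(u^n)\ni g_n(t,x,u^n),\qquad u^n(0)=u_0,
\]
has a solution in $C([0,t_1];H)\cap L^p(0,t_1;V)$. Testing with $(\pm u^n-k(t))^+$ shows that, for $s\le t$,
\begin{equation}\label{nojump}
\|u^n(t)\|_\infty\le k(t):=\|u^n(s)\|_\infty+(t-s)\sup|g_n| .
\end{equation}
As long as $|u^n|\le M+3$, the function $u^n$ is a solution with driver $\Theta^n$. This is Lemma \ref{chain} for $\psi(x)\Theta^n_t(x,u^n)$, with $\psi\in C_c^\infty(D)$.

Let $[0,t']$ be the largest initial subinterval of $[0,t_1]$ on which $|u^n|\le M+2$. If $t'<t_1$, then $|u^n|\le M+3$ slightly beyond $t'$ by \eqref{nojump}, and Lemma \ref{sup} contradicts the maximality of $t'$. Hence $(u_0,\Theta^n)\in\mathcal S_{M+2,t_1}$.

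\subsection{Passage to the limit and continuation}

By Lemma \ref{closed}, $(u_0,\Theta)\in\mathcal S_{M+2,t_1}$. This is local existence. Solutions can be concatenated because they are continuous in $H$, and they are unique by Theorem \ref{th2}. So there is a unique maximal solution.

Suppose that $T^*<\infty$ and $|u|\le M$ on $Q_{T^*}$. A single $t_1>0$ satisfies \eqref{t1} for all the drivers $\Theta_{s,s+\cdot}$ with $s\le T^*$. Restarting from a time close to $T^*$ extends the solution, a contradiction.

Under \eqref{unif}, $t_1$ can be chosen independently of $M$ and of the starting time in $[0,T]$. Each step of length $t_1$ increases the supremum norm by at most $2$. This proves Theorem \ref{th1}. \qed

\section{The stochastic flow with multiplicative noise}\label{flow}

In this section we prove Theorem \ref{th3}. The driver generated by the noise need not satisfy \eqref{unif}. We show by a probabilistic estimate that each fixed datum gives a global solution almost surely. The comparison principle then reduces all data to countably many.

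\subsection{The driver generated by the noise}

Consider the ordinary stochastic equations, with parameter $x$,
\begin{equation}\label{sde}
d\Phi_t=\sigma_0(x,\Phi_t)\,dt+\sum_{k\ge1}\sigma_k(x,\Phi_t)\,dW^k,\qquad\Phi_0=r .
\end{equation}
We use three classical facts.
\begin{itemize}
\item A finite-dimensional equation with globally Lipschitz coefficients generates a flow of homeomorphisms \cite[Sect.~4.5]{kunita}.
\item If the coefficients are also locally $C^{3,1}$, these are $C^3$ diffeomorphisms, with derivatives jointly continuous in time and space \cite[Sects.~4.6--4.7]{kunita}.
\item A time-continuous crude cocycle with values in a second countable Hausdorff group is indistinguishable from a perfect one \cite[Sect.~1.3]{arnold}.
\end{itemize}
In the first two statements the diffusion coefficient is regarded as $\ell^2$-valued.

Extend the $\sigma_k$ to $x\in\R^d$ by a linear extension operator, and view \eqref{sde} as an equation in $\R^{d+1}$ with $dx=0$. In the coordinates $(x,\operatorname{arsinh}r)$ its coefficients are globally Lipschitz, by \eqref{s2}. They are locally $C^{3,1}$ by \eqref{s1}, and the points of $\partial D\times\{0\}$ do not move. We obtain a measurable map $\Phi:\R\times\Omega\to\G$, continuous in time, which solves \eqref{sde} for $t\ge0$ and satisfies $\Phi_{t+s}(\omega)=\Phi_t(\theta_s\omega)\circ\Phi_s(\omega)$ for all $s,t,\omega$. Our driver is $\Theta_t(\omega):=\Phi_t(\omega)^{-1}$. Note that
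\begin{equation}\label{shift}
\Theta_{s,s+t}(\omega)=\Theta_t(\theta_s\omega).
\end{equation}

\subsection{Measurability of the solutions}\label{meas}

Let $\varphi(\cdot,\omega,u_0)$ be the maximal solution with driver $\Theta(\omega)$, and let $T^*(\omega,u_0)$ be its lifetime. By Lemma \ref{closed}, $T^*$ is measurable and $\varphi$ is jointly measurable on its domain.

Let $X_0$ be $\F_0$-measurable with values in $L^\infty(D)$. Put $X=\varphi(\cdot,\cdot,X_0)$ and, with $\sup\emptyset=0$,
\[
\tau_R=\sup\{t>0:\ (X_0,\Theta|_{[0,t]})\in\mathcal S_{R,t}\}.
\]
Since $\mathcal S_{R,t}$ is closed, $\tau_R$ is a stopping time. By Theorem \ref{th1}, $\tau_R<T^*$ whenever $\tau_R<\infty$, and $\tau_R\nearrow T^*$. By Lemma \ref{closed} again, $X_{\cdot\wedge\tau_R}$ is adapted. Equation \eqref{path} shows that the $H$-valued Lipschitz process $\int_0^{\cdot\wedge\tau_R}A\xi\,ds$ is adapted, so $\xi$ has a predictable version.

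Proposition \ref{ito} in the appendix, with $S(x,r)=\psi(x)r$ and $\psi\in C_c^\infty(D)$, now shows that $X$ satisfies \eqref{itosol} up to each $\tau_R$.

\subsection{A priori estimates in expectation}

The next lemma is a stochastic Moser iteration. The use of Lenglart's inequality follows Dareiotis and Gerencs\'er \cite{DG}.

\begin{lem}\label{moser}
Let $X_0=u_0$ be deterministic, $Y=(1+X^2)^{1/2}$ and $0<2a<T$. Then
\begin{gather}
\label{L2}
\E\sup_{t<T\wedge T^*}\|Y_t\|^2\le C_T(1+\|u_0\|^2),\\
\label{Linf}
\E\|Y\|_{L^\infty((2a,T\wedge T^*)\times D)}\le C_{a,T}\,\E\|Y\|_{L^2((a,T\wedge T^*)\times D)} .
\end{gather}
The constants depend on $L$ but not on $u_0$. Norms over empty sets are zero.
\end{lem}

\begin{proof}
By monotone convergence, it suffices to prove both bounds with $\tau=T\wedge\tau_R$ in place of $T\wedge T^*$, for large $R$ and with constants independent of $R$.

For $\ell\ge2$ let $S(r)=(1+r^2)^{\ell/2}$ and $I_t=\int_DY_t^\ell$. Then $\xi S'(X)\ge0$ and
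\[
|S'(X)|\le\ell Y^{\ell-1},\qquad 0\leq S''(X)\le\ell^2Y^{\ell-2},\qquad S''(X)|\nabla X|^2\ge2|\nabla Y^{\ell/2}|^2 .
\]
Also $\eta\cdot\nabla X\ge K(|\nabla X|^2-1)$. Proposition \ref{ito} and \eqref{s2} give, up to time $\tau$,
\begin{equation}\label{dI}
dI+2K\|\nabla Y^{\ell/2}\|^2dt\le C\ell^2I\,dt+d\mathcal M,\qquad d\langle\mathcal M\rangle\le L^2\ell^2I^2dt,
\end{equation}
for a continuous martingale $\mathcal M$. With $\ell=2$, the Davis inequality and Gronwall's lemma yield \eqref{L2}.

Now take $\ell=\ell_n=2\nu^n$ and $s_n=a(2-2^{-n})$. Let $\chi_n$ equal $0$ before $s_n$, equal $1$ after $s_{n+1}$, and be affine in between. Put
\[
U_n(t)=\sup_{s\le t\wedge\tau}\chi_n(s)I_s+\int_0^{t\wedge\tau}\chi_n\|\nabla Y^{\ell_n/2}\|^2ds .
\]
Multiply \eqref{dI} by $\chi_n$ and integrate. The quadratic variation of the martingale term is at most $L^2\ell_n^2U_n\int\chi_nI\,ds$. By the Davis and Young inequalities, for every stopping time $\tau'$,
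\[
\E U_n(\tau')\le C_a(\ell_n^2+2^n)\,\E\int_0^{\tau'\wedge\tau}1_{\{s>s_n\}}I_s\,ds .
\]

We recall Lenglart's inequality \cite[Ch.~IV, \S4]{RY}. Suppose that $U,U'$ are continuous, increasing, adapted and zero at time zero, and that $\E U(\tau')\le\E U'(\tau')$ for all bounded stopping times. Then
\[
\E\, U(T)^\alpha\le\frac{\alpha^{-\alpha}}{1-\alpha}\,\E\, U'(T)^\alpha\qquad\text{for }0<\alpha<1 .
\]
Let $J_n=\|Y\|_{L^{\ell_n}((s_n,\tau)\times D)}$. By \eqref{sob}, $J_{n+1}\le(C_TU_n(T))^{1/\ell_n}$. Choosing $\alpha=1/\ell_n$ we get
\[
\E J_{n+1}\le\frac{\big(C_{a,T}\,\ell_n(\ell_n^2+2^n)\big)^{1/\ell_n}}{1-1/\ell_n}\ \E J_n .
\]
The logarithm of this factor is $O((n+1)\nu^{-n})$, which is summable. Hence $\sup_n\E J_n\le C_{a,T}\E J_0$. Since $\liminf_nJ_n\ge\|Y\|_{L^\infty((2a,\tau)\times D)}$, Fatou's lemma gives \eqref{Linf}.
\end{proof}

\subsection{Conclusion of the proof}

Fix $u_0\in L^\infty(D)$. By Lemma \ref{moser}, almost surely $X$ is bounded on $(2a,T\wedge T^*)\times D$ for all positive rationals $a,T$. It is also bounded near $t=0$. Theorem \ref{th1} therefore gives $T^*(\cdot,u_0)=\infty$ almost surely. In particular, taking constant data, the set
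\[
\Omega_1=\{\omega:\ T^*(\omega,M)=T^*(\omega,-M)=\infty\ \text{ for all }M\in\mathbb N\}
\]
has probability one. If $\omega\in\Omega_1$ and $\|u_0\|_\infty\le M$, then \eqref{comp} gives
\begin{equation}\label{sand}
\varphi(t,\omega,-M)\le\varphi(t,\omega,u_0)\le\varphi(t,\omega,M)\qquad\text{for }t<T^*(\omega,u_0).
\end{equation}
So for $\omega\in\Omega_1$ all solutions are global, and they are bounded on $Q_T$ uniformly over $\|u_0\|_\infty\le M$.

Let $\Omega_0$ be the set of $\omega$ such that $\theta_s\omega\in\Omega_1$ for almost every $s\in\R$. It is shift-invariant, and it has probability one by Fubini's theorem. Moreover $\Omega_0\subseteq\Omega_1$. Indeed, for $\omega\in\Omega_0$ any local solution reaches a time $s>0$ with $\theta_s\omega\in\Omega_1$. By \eqref{shift} and Section \ref{change}, it continues globally from there.

Property (ii) follows from \eqref{shift}, uniqueness and \eqref{comp}. Property (iii) follows from \eqref{sand} and Theorem \ref{th2} with $\mathcal K=\{\Theta(\omega)\}$. Property (i) follows from Section \ref{meas}, since now $\tau_R\nearrow\infty$. \qed

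\section{The random attractor}\label{attr}

In this section we prove Theorem \ref{th4}. If $p>2$, put $p_0=p$.

\subsection{A bound independent of the initial datum}

Let $X_0=u_0$ be deterministic and $e(t)=\E\|X_t\|^2$. Take expectations in Proposition \ref{ito} with $S=r^2$; the stochastic integral is a martingale by \eqref{L2}. Poincar\'e's inequality, or the assumption on $\beta$, together with Jensen's inequality gives
\[
e'\le-c\,e^{p_0/2}+C(1+e).
\]
Since $p_0>2$, the function $e$ is bounded on $[\frac14,1]$ independently of $u_0$. By \eqref{Linf} and continuity in $H$, we get $\E\|X_1\|_\infty\le C$ independently of $u_0$. By \eqref{sand},
\[
\sup_{u_0\in L^\infty(D)}\|\varphi(1,\omega,u_0)\|_\infty\le\Lambda(\omega):=\sup_{M\in\mathbb N}\big(\|\varphi(1,\omega,M)^+\|_\infty+\|\varphi(1,\omega,-M)^-\|_\infty\big).
\]
The expression in parentheses increases with $M$, so $\E\Lambda<\infty$. From now on we restrict to those $\omega\in\Omega_0$ for which $\Lambda(\theta_s\omega)<\infty$ for almost every $s$. They form a shift-invariant set of probability one.

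\subsection{Compactness and invariance}

Let $\mathcal C_t(\omega)$ be the closure in $H$ of $\varphi(t,\theta_{-t}\omega,L^\infty(D))$. These sets decrease in $t$, by the cocycle property. We claim that for $t>1$ they are bounded in $L^\infty(D)$ and compact in $H$.

Choose $s\in(-t,-1)$ with $\Lambda(\theta_s\omega)<\infty$. Every solution started at time $-t$ is bounded by $\Lambda(\theta_s\omega)$ at time $s+1$. By Theorem \ref{th3}(iii), these solutions form a bounded subset of $L^\infty((s+1,0)\times D)\cap L^p(s+1,0;V)$. Given a sequence $(u^n)$ of them, Fatou's lemma provides a time $s'\in(s+1,0)$ with $\liminf_n\|u^n(s')\|_V<\infty$. A subsequence of $u^n(s')$ converges in $H$. By (iii), so does the corresponding subsequence of $u^n(0)$. This proves the claim.

The set $\mathcal A(\omega)=\bigcap_{t>1}\mathcal C_t(\omega)$ is therefore nonempty, compact in $H$ and bounded in $L^\infty(D)$. The decreasing compact sets $\mathcal C_t(\omega)$ converge to it in the Hausdorff distance, which is the attraction property.

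For $s\geq0$ the map $\varphi(s,\omega,\cdot)$ is continuous on $\mathcal C_t(\omega)$, so it maps this set onto $\mathcal C_{t+s}(\theta_s\omega)$. A continuous map commutes with decreasing intersections of compact sets. Hence $\varphi(s,\omega,\mathcal A(\omega))=\mathcal A(\theta_s\omega)$.

Finally, choose a countable set $\{f_j\}\subset L^\infty(D)$ that contains an $H$-dense subset of each ball $\{\|f\|_\infty\le M\}$, $M\in\mathbb N$. For every $f\in H$,
\[
\dist_H(f,\mathcal A(\omega))=\sup_{n\geq2}\inf_j\|f-\varphi(n,\theta_{-n}\omega,f_j)\|
\]
is measurable in $\omega$. Thus $\mathcal A$ is a random set. \qed

\appendix

\section{A chain rule}

The following standard formula is included for completeness.

\begin{lem}\label{chain}
For $i=1,2$, let $v_i\in C([a,b];H)\cap L^p(a,b;V)$ be bounded and satisfy $\partial_tv_i=\Div\Gamma_i-f_i$ in distributions, with $\Gamma_i\in L^q$ and $f_i\in L^1$ on $(a,b)\times D$. Let $F\in C^1([a,b]\times\overline D\times\R^2)$. Suppose that the derivatives $\partial_{v_i}F$ are Lipschitz in $(x,v)$ on bounded sets, uniformly in $t$, and vanish when $x\in\partial D$ and $v=0$. Then, with $F_i=\partial_{v_i}F(t,x,v)$, for $a\le s\le s'\le b$,
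\[
\int_DF(s',x,v(s'))-\int_DF(s,x,v(s))=\int_s^{s'}\!\!\int_D\Big((\partial_tF)(t,x,v)-\sum_i(\Gamma_i\cdot\nabla F_i+f_iF_i)\Big).
\]
\end{lem}

\begin{proof}
By continuity we may assume $a<s<s'<b$. Let $v^h,\Gamma^h,f^h$ be mollifications in time. At each time in $[s,s']$ we have $\partial_tv_i^h=\Div\Gamma_i^h-f_i^h$, and $\partial_tv_i^h$ is bounded. This identity can be tested with any element of $V\cap L^\infty(D)$, since such a function is a limit in $V$ of a uniformly bounded sequence in $C_c^\infty(D)$. Testing with $F_i^h=\partial_{v_i}F(t,x,v^h)$ gives the formula for $v^h$.

As $h\to0$, we have $v^h(t)\to v(t)$ in $H$ for each $t$, $\Gamma^h\to\Gamma$ in $L^q$, and $f^h\to f$ in $L^1$. The functions $F_i^h$ converge to $F_i$ boundedly and in measure. They are bounded in $L^p(s,s';V)$, so they also converge weakly there. Every term therefore passes to the limit.
\end{proof}

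\section{The It\^o formula for pathwise solutions}

We keep the notation of Section \ref{meas}. Primes denote derivatives in $r$, and we omit the argument $x$.

\begin{prop}\label{ito}
Let $S\in C^2(\overline D\times\R)$ satisfy $S'(x,0)=0$ for $x\in\partial D$. Then almost surely, for all $t\le\tau_R$,
\begin{multline*}
\int_DS(X_t)+\int_0^t\!\!\int_D\big(\eta\cdot\nabla[S'(X)]+\xi S'(X)\big)
=\int_DS(X_0)+\sum_{k\ge1}\int_0^t\Big(\int_D(\sigma_kS')(X)\Big)dW^k\\
+\int_0^t\!\!\int_D\Big(\sigma_0S'+\frac12S''\sum_{k\ge1}\sigma_k^2\Big)(X).
\end{multline*}
\end{prop}

\begin{proof}
Fix $t$ and put $t_j=(jt/n)\wedge\tau_R$. Since $X_s=\Phi_s(v_s)$, the increment of $\int_DS(X)$ over $[0,t\wedge\tau_R]$ equals $\Sigma_1+\Sigma_2$, where
\begin{align*}
\Sigma_1&=\sum_{j<n}\int_D\big[S(\Phi_{t_{j+1}}(v_{t_{j+1}}))-S(\Phi_{t_{j+1}}(v_{t_j}))\big],\\
\Sigma_2&=\sum_{j<n}\int_D\big[S(\Phi_{t_{j+1}}(v_{t_j}))-S(\Phi_{t_j}(v_{t_j}))\big].
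\end{align*}

We treat $\Sigma_1$ for fixed $\omega$. Lemma \ref{chain} with $F=S\circ\Phi_{t_{j+1}}$ gives
\[
\Sigma_1=-\int_0^{t\wedge\tau_R}\!\!\int_D(\eta\cdot\nabla\Psi^n+\xi\Psi^n),\qquad\Psi^n_s=(S\circ\Theta_{t_{j+1},s})'(X_s)\quad\text{for }s\in(t_j,t_{j+1}].
\]
As $n\to\infty$, $|S\circ\Theta_{t_{j+1},s}-S|_{2,R}\to0$ uniformly in $j$ and $s\in(t_j,t_{j+1}]$. Hence $\Psi^n\to S'(X)$ in $L^p(0,t\wedge\tau_R;V)$, and $-\Sigma_1$ converges to the double integral on the left-hand side.

For $\Sigma_2$, put $X^n_s=\Phi_s(v_{t_j})=\Theta_{s,t_j}(X_{t_j})$ for $s\in(t_j,t_{j+1}]$. For almost every $x$, this process solves \eqref{sde} from the $\F_{t_j}$-measurable value $X_{t_j}(x)$. It is bounded, uniformly in $n$ and $x$, by the continuous adapted process $\sup_{s'\le s}|\Theta_{s,s'}|_{0,R}$. After localization, the scalar It\^o formula and the stochastic Fubini theorem apply. They show that $\Sigma_2$ is the sum of the last two terms in the statement, with $X^n$ in place of $X$.

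Finally, $\sup_{s\le t\wedge\tau_R}\|X^n_s-X_s\|\to0$, because $X$ is continuous in $H$ and $\Theta$ is continuous in $\G$. Together with the preceding bound and \eqref{s2}, this gives convergence in probability of those two terms. The formula follows for fixed $t$, and then for all $t$ by continuity.
\end{proof}

\end{document}
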